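# Borel summability of the dynamical steady state under detailed balance and its application to the speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generally divergent series, built from the pseudo-inverse of the Liouvillian, that represents the dynamical steady state of a driven master equation. Its Borel sum is known to be the exact solution in the relaxation time approximation (RTA) model. We prove this for an arbitrary analytically driven $N$-level system with detailed balance, provided that the largest relative decay rate of the equilibrium probabilities is, on average, less than twice the spectral gap. The factor two is optimal: beyond it, the Borel integral can diverge at all times for a three-level Liouvillian arbitrarily close to the RTA model. For linear energy modulation with heat-bath rates and no metastable state, the Borel sum is exact at every speed. Without detailed balance, two Liouvillians can have the same series at a given time and different exact solutions. As an application, we determine which $N$-level systems saturate the Shiraishi-Funo-Saito speed limit under slow driving, and we calculate the leading correction.

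## I. Introduction

Master equations with time-dependent rates describe charge pumps [1], transitions between steady states [2], heat engines [3] and minimum-work protocols [4]. In these problems the state is commonly expanded by applying the pseudo-inverse of the Liouvillian and the time derivative alternately. Adiabatic theorems control the error of the truncated expansion [5,6], but they do not tell us whether the full series determines the solution. Nakajima and Utsumi [7] showed that it does for the RTA model, where its Borel sum is the exact solution. That model has a single relaxation rate, so the Borel function is a shifted Taylor series. No such formula is available when the Liouvillians at different times act on the decaying modes as non-commuting matrices.

Borel summability in a small parameter has been established for several classes of differential equations [8–11]. The closest general result known to us is that of Nikolaev [11], which also covers nonlinear systems. It gives summability for a sufficiently small parameter. It requires uniform bounds on a complex time domain that is invariant under the forward flows associated with all the eigenvalues. As explained in §III A, a thin strip around the real axis contains no such domain around real times if the ratio of two relaxation rates oscillates periodically. Here we assume only real analyticity, and we obtain an explicit condition on the driving speed with an optimal constant.

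Reference [7] also applied the series to the trade-off relation [12]

$$
r:=\frac{2\sigma A\tau}{L^2}\ge 1 .\tag{1}
$$

Here $\sigma$ is the entropy production during the time $\tau$, $A$ is the average activity, and $L=\sum_i|p_i(\tau)-p_i(0)|$. It was found that $r\to1$ for a slowly driven two-level system. Tighter, attainable versions of (1) have since been obtained [13–16]. We use the series to find the exact condition on an $N$-level Liouvillian for $r\to1$, and the first correction to this limit.

In §II we define the series and the exact solution. In §III A we prove the main theorem, and in §III B we treat linear modulation at arbitrary speed. In §III C we show that the constant in the main theorem is optimal, and in §III D that detailed balance cannot be dropped. Relation (1) is discussed in §IV, and §V is a summary. Appendix A constructs the analytic continuation of the Borel function. Appendix B proves a bound on the propagator.

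## II. General theory

In this section, we introduce the series and reduce its Borel summation to a partial differential equation.

Let $K(t)$ be an $N\times N$ Liouvillian, where $K_{ij}$ ($i\neq j$) is the rate from $j$ to $i$. We assume throughout:

**(A1)** $K(t)$ is real analytic in $t\in\mathbb R$ and irreducible for each $t$.

The instantaneous steady state, denoted by $\mu(t)$, is then positive and analytic. We consider

$$
\dot p(t)=zK(t)p(t)\tag{2}
$$

with propagator $U_z(t,y)$. The given master equation is the case $z=1$. A positive $z$ describes the same protocol run $z$ times more slowly. We also allow complex $z$.

Let $V=\{u\in\mathbb C^N:\sum_iu_i=0\}$, and let $\Lambda(t)$ be the restriction of $-K(t)$ to $V$. It is invertible, and the pseudo-inverse of $K$ acts on $V$ as $-\Lambda^{-1}$. The formal dynamical steady state is

$$
\sum_{n=0}^\infty z^{-n}p^{(n)}(t),\qquad p^{(0)}=\mu,\qquad p^{(n+1)}=-\Lambda^{-1}\dot p^{(n)} .\tag{3}
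$$

Its exact counterpart is the solution prepared in the steady state in the remote past,

$$
F_z(t):=\lim_{y\to-\infty}U_z(t,y)\mu(y).\tag{4}
$$

For the RTA model $K_{ij}=\gamma(\mu_i-\delta_{ij})$, this gives $F_1(t)=\int_0^\infty ds\,e^{-s}\mu(t-s/\gamma)$, which is the exact solution used in Ref. [7].

The partial sum $P_n=\sum_{k=0}^nz^{-k}p^{(k)}$ satisfies $\dot P_n-zKP_n=z^{-n}\dot p^{(n)}$. Hence

$$
U_z(t,y)P_n(y)=P_n(t)-z^{-n}\int_y^tdy'\,U_z(t,y')\dot p^{(n)}(y').\tag{5}
$$

The Borel function of (3) is

$$
B(t,s):=\sum_{n=0}^\infty\frac{s^n}{n!}p^{(n)}(t).\tag{6}
$$

We ask whether (6) converges near $s=0$, continues analytically along $s\ge0$, and satisfies

$$
F_z(t)=z\int_0^\infty ds\,e^{-zs}B(t,s).\tag{7}
$$

The recursion in (3) is equivalent to

$$
\partial_tB+\Lambda(t)\,\partial_sB=0,\qquad B(t,0)=\mu(t),\qquad B-\mu\in V .\tag{8}
$$

Studying a Borel function through a partial differential equation is a known technique [8]. Our starting point is that detailed balance makes (8) a symmetric hyperbolic system in the real variables $t$ and $s$. The energy method of Friedrichs [17] then applies.

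## III. Exact solution and Borel summation

In this section, we first prove (7) for $N$-level systems. We then use three-level systems to show the limits of its validity.

### A. $N$-level system

We add two assumptions.

**(A2)** Detailed balance holds: $K_{ij}\mu_j=K_{ji}\mu_i$.

Then $\Lambda(t)$ is self-adjoint for the inner product $\langle u,v\rangle_t=\sum_iu_i^*v_i/\mu_i(t)$, whose norm we write as $\|\cdot\|_t$. The smallest eigenvalue $g(t)>0$ of $\Lambda(t)$ is the spectral gap.

**(A3)** $\Gamma(y,t):=\int_y^tdy'\,g(y')\to\infty$ as $y\to-\infty$.

Thus the past contains infinitely many relaxation times. We measure the driving speed by

$$
\kappa(t):=\max_i\Big[-\frac{d}{dt}\ln\mu_i(t)\Big]\ge0,\qquad
\theta:=\limsup_{y\to-\infty}\frac{\int_y^0dt\,\kappa(t)}{2\int_y^0dt\,g(t)} .\tag{9}
$$

For a Gibbs distribution, $\kappa=\max_i\partial_t(\beta E_i)-\sum_j\mu_j\partial_t(\beta E_j)$. We also use the Fisher information $I(t)=\|\dot\mu(t)\|_t^2$.

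A fixed vector $u$ satisfies $\partial_t\|u\|_t^2\le\kappa\|u\|_t^2$. Therefore, for $u\in V$, $y\le t$ and $\operatorname{Re}z\ge\zeta\ge0$,

$$
\|U_z(t,y)u\|_t\le W_\zeta(t,y)\|u\|_y,\qquad W_\zeta(t,y):=\exp\int_y^tdy'\Big(\frac\kappa2-\zeta g\Big).\tag{10}
$$

For real $z$, estimates of this type are familiar from simulated annealing [18].

**Theorem 1.** *Assume (A1)–(A3). For every $t$, the series (6) converges near $s=0$ and continues analytically along $s\ge0$. For every $\zeta>\theta$,*

$$
\Big[2\zeta\int_0^\infty ds\,e^{-2\zeta s}\|B(t,s)-\mu(t)\|_t^2\Big]^{1/2}\le M_\zeta(t):=\int_{-\infty}^tdy\,\sqrt{I(y)}\,W_\zeta(t,y)<\infty .\tag{11}
$$

*For $\operatorname{Re}z>\theta$, the limit (4) exists and (7) holds with an absolutely convergent integral. In particular, if $\theta<1$, the Borel sum of $\sum_np^{(n)}(t)$ is the exact solution $F_1(t)$.*

*Proof.* In Appendix A we construct a solution of (8) that is real analytic in $(t,s)$ on $\mathbb R\times[0,\infty)$, including the boundary $s=0$. By (8), its $n$-th derivative in $s$ at $s=0$ is $p^{(n)}(t)$. This proves the first statement.

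*Energy estimate.* The function $u=B-\mu$ satisfies

$$
\partial_tu+\Lambda\,\partial_su=-\dot\mu,\qquad u(t,0)=0 .\tag{12}
$$

Since $\Lambda$ is self-adjoint and independent of $s$,

$$
\partial_t\|u\|_t^2\le\kappa\|u\|_t^2-\partial_s\langle u,\Lambda u\rangle_t+2\sqrt I\,\|u\|_t .
$$

Fix $y_0$. For $t\ge y_0$, put $\mathcal E(t)=\int_0^{\Gamma(y_0,t)}ds\,e^{-2\zeta s}\|u(t,s)\|_t^2$. We differentiate, integrate by parts in $s$, and apply the Schwarz inequality to the source term:

$$
\begin{aligned}
\dot{\mathcal E}\le{}&\Big[e^{-2\zeta s}\big(g\|u\|_t^2-\langle u,\Lambda u\rangle_t\big)\Big]_{s=\Gamma(y_0,t)}+\kappa\mathcal E\\
&-2\zeta\int_0^{\Gamma(y_0,t)}ds\,e^{-2\zeta s}\langle u,\Lambda u\rangle_t+2\sqrt{\frac{I\mathcal E}{2\zeta}}\\
\le{}&(\kappa-2\zeta g)\mathcal E+2\sqrt{\frac{I\mathcal E}{2\zeta}} .
\end{aligned}\tag{13}
$$

The last step uses $\Lambda\ge g$ twice. Since $\mathcal E(y_0)=0$, integration gives

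$$
\sqrt{2\zeta\mathcal E(t)}\le\int_{y_0}^tdy\,\sqrt{I(y)}\,W_\zeta(t,y).
$$

Letting $y_0\to-\infty$ and using (A3), we obtain the first inequality in (11).

*Finiteness of $M_\zeta$.* We have $\frac{d}{dt}\sqrt{\mu_i}\ge-\frac\kappa2\sqrt{\mu_i}$, and so

$$
\sqrt I\le2\sum_i\Big|\frac{d\sqrt{\mu_i}}{dt}\Big|\le2\sum_i\Big(\frac{d\sqrt{\mu_i}}{dt}+\kappa\sqrt{\mu_i}\Big).
$$

Using $\sum_i\sqrt{\mu_i}\le\sqrt N$, we find

$$
\int_y^tdy'\sqrt{I}\le2\sqrt N\Big(1+\int_y^tdy'\,\kappa\Big).\tag{14}
$$

Choose $\theta<\theta'<\zeta$. By (9) and (A3), there is a constant $C$ such that $\int_y^t\kappa\le2\theta'\Gamma(y,t)+C$ for all $y\le t$. The range $n\le\Gamma(y,t)<n+1$ therefore contributes $O\big((n+1)e^{-(\zeta-\theta')n}\big)$ to $M_\zeta(t)$. The sum over $n$ converges. Thus $M_\zeta(t)$ is finite, and it is continuous in $t$.

*Identification of the sum.* Take $\theta<\zeta<\operatorname{Re}z$. The Schwarz inequality and (11) give

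$$
\int_0^\infty ds\,|e^{-zs}|\,\|u(t,s)\|_t\le\frac{M_\zeta(t)}{2\sqrt{\zeta(\operatorname{Re}z-\zeta)}} .\tag{15}
$$

So $D(t):=z\int_0^\infty ds\,e^{-zs}u(t,s)$ converges absolutely, and the right-hand side of (7) is $\mu+D$.

Multiply (12) by $ze^{-zs}$ and integrate over $[y,t]\times[0,S]$. Integration by parts in $s$ produces the boundary term $ze^{-zS}\int_y^tdy'\,\Lambda(y')u(y',S)$. By (15), this term is absolutely integrable over $S$, so it tends to zero along some sequence $S\to\infty$. Along that sequence we obtain

$$
D(t)-D(y)+z\int_y^tdy'\,\Lambda D=\mu(y)-\mu(t).
$$

Hence $\mu+D$ solves (2). Finally, (10) and (15) imply

$$
\|\mu(t)+D(t)-U_z(t,y)\mu(y)\|_t=\|U_z(t,y)D(y)\|_t\le C'\int_{-\infty}^ydy'\sqrt{I(y')}\,W_\zeta(t,y'),
$$

with $C'$ independent of $y$. The right-hand side is the tail of the convergent integral $M_\zeta(t)$, so it vanishes as $y\to-\infty$. This proves that (4) exists and that (7) holds. ∎

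The condition $\theta<1$ holds, for example, if $\sup_t\kappa/g<2$. It does not involve $N$, the size of the region of analyticity, or the speed at which barrier heights change. The nonzero eigenvalues may cross.

We can now compare with Ref. [11]. Let $\lambda_k$ be the eigenvalues of $\Lambda$. The flow of $\lambda_k^{-1}\partial_t$ conserves $\operatorname{Im}\int^t\lambda_k$, which equals $\lambda_k\operatorname{Im}t$ to first order near the real axis. Suppose that $\lambda_1$ and $\lambda_2$ are periodic with a non-constant ratio. Switching between their flows at the maxima and minima of this ratio multiplies a small $\operatorname{Im}t$ by a factor larger than one in each period. An invariant domain therefore leaves every sufficiently thin strip. Theorem 1 avoids this problem because its growth estimate uses real times only.

### B. Linear modulation at arbitrary speed

In this subsection, we show that no restriction on the speed is needed if the Liouvillian converges exponentially in the past. The limit may be reducible and non-diagonalizable.

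**Theorem 2.** *Assume (A1) and (A2). Suppose that, as $t\to-\infty$:*

*(a) $K(t)=K_-+O(e^{ct})$ with $c>0$, and zero is a simple eigenvalue of $K_-$;*

*(b) each derivative of $K$ is bounded, and so is each $\dot\mu_i/\mu_i$.*

*Then (7) holds, with absolute convergence, for all $\operatorname{Re}z>0$.*

*Proof.* We may take $t=0$. The gap tends to a positive limit and $\kappa$ is bounded. Thus (A3) holds and $\theta<\infty$.

Fix $\zeta>0$. In Appendix B we show that there are constants $C,m,b>0$ with

$$
|U_z(0,y)u|\le C(2+|z|)^me^{-b|y|}\,|u|\qquad(u\in V,\ y\le0,\ \operatorname{Re}z\ge\zeta),\tag{16}
$$

where $|\cdot|$ is the Euclidean norm.

For any fixed probability vector $q$ we have $\mu=q+\Lambda^{-1}Kq$. Since $\Lambda^{-1}$ is bounded for $y\le0$, (b) shows that every $p^{(n)}$ and $\dot p^{(n)}$ is bounded there. Also $P_n-\mu\in V$ and $\dot p^{(n)}\in V$. By (16), we can let $y\to-\infty$ in (5):

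$$
F_z(0)=P_n(0)-z^{-n}\int_{-\infty}^0dy\,U_z(0,y)\dot p^{(n)}(y).
$$

Since $\zeta$ is arbitrary, $F_z(0)$ is holomorphic in $\operatorname{Re}z>0$. For $n\ge m+1$, the function $G(z)=[F_z(0)-P_n(0)]/z$ is $O(|z|^{-2})$ in $\operatorname{Re}z\ge\zeta$.

For $\operatorname{Re}z>\theta$, Theorem 1 identifies $G$ with the Laplace transform of $B(0,s)-\sum_{k\le n}p^{(k)}(0)s^k/k!$. We invert the transform and shift the line of integration to $\operatorname{Re}z=\zeta$, which the decay of $G$ permits. This gives $B(0,s)=O(e^{\zeta s})$ for every $\zeta>0$. The integral in (7) therefore converges absolutely in $\operatorname{Re}z>0$, and the identity theorem extends (7) to that half-plane. ∎

For example, take the linear modulation $E_i=(h_{\rm i}+\omega t)E_i^{(0)}$ and the heat-bath rates

$$
K_{ij}=\frac{\gamma_{ij}}{1+e^{\beta(E_i-E_j)}}\qquad(i\ne j),
$$

with constants $\gamma_{ij}=\gamma_{ji}\ge0$ on a connected graph. Conditions (a) and (b) hold whenever $K_-$ has a unique steady state, that is, whenever there is no metastable state in the remote past. This is automatic if all $\gamma_{ij}$ are positive. The Borel sum is then exact for every $\omega$. The linearly modulated RTA model of Ref. [7] also satisfies (a) and (b).

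### C. Demonstration in a three-level system

The RTA model is Borel summable at any speed [7], and every two-level system is an RTA model with a time-dependent $\gamma$. In this subsection, we show that this property is unstable for $N=3$, and that the factor 2 in (9) cannot be increased.

**Theorem 3.** *For every $k>2$ there is a periodic three-level Liouvillian satisfying (A1)–(A3), with $g=1$ and $\kappa\le k$, such that $\int_0^\infty ds\,e^{-s}B(t,s)$ diverges for every $t$. It can be chosen arbitrarily close, uniformly in $t$, to the RTA Liouvillian $\mu_i(t)-\delta_{ij}$.*

*Proof.* We build a piecewise smooth protocol for which $F_z$ has a pole in $\operatorname{Re}z>1$, and then make the protocol analytic.

*The model.* Let $\ell$ be a positive integer, $T=\ell+1$ and $a=k\ell/2$. For $|\varphi|\le a$, put

$$
\mu_1=\rho e^{-\varphi},\qquad\mu_2=\rho e^{\varphi},\qquad\mu_0=1-\mu_1-\mu_2 .
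$$

We use the basis $e_1=(-1,1,0)^t$, $e_2=(-1,0,1)^t$ of $V$, for which $\|e_i\|^2=1/\mu_0+1/\mu_i$. Let $m$ be the value of $\|e_1\|/\|e_2\|$ at $\varphi=a$. Then $m<e^a$, and $m\to e^a$ as $\rho\to0$. Because $k>2$, we can fix a large $\ell$ and then a small $\rho>0$ such that $\mu_0\ge1/2$ and

$$
1<w_*:=\frac{\ln m}{T}<\frac k2 .\tag{17}
$$

Let $\Pi(\varphi)$ be the orthogonal projection in $V$ onto the line spanned by $e_1/\|e_1\|-e_2/\|e_2\|$. The reflection $1-2\Pi$ exchanges these two unit vectors. If $Y$ denotes the exchange of states 1 and 2, then in the basis $e_1,e_2$,

$$
Y[1-2\Pi(a)]=\operatorname{diag}(m,1/m).\tag{18}
$$

With $\mathbf 1=(1,1,1)^t$ and a positive integer $n$, define

$$
K(t)=-\Big[1+\frac{\chi(t)}{2n}\Pi(\varphi(t))\Big]\big(1-\mu(t)\mathbf 1^t\big),\tag{19}
$$

where $0\le\chi\le1$, $|\varphi|\le a$ and $|\dot\varphi|\le k$.

The factor $1-\mu\mathbf 1^t$ is the orthogonal projection onto $V$. Hence $K$ conserves probability, annihilates $\mu$, and is self-adjoint, which is (A2). Moreover, $K_{ij}=\mu_i-\delta_{ij}+O(1/n)$ uniformly, so the rates are positive for large $n$. The eigenvalues of $\Lambda$ are $1$ and $1+\chi/(2n)$, so $g=1$. Finally, $\mu_0\ge1/2$ gives $\kappa\le k$.

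We require $\varphi(t+T)=-\varphi(t)$ and $\chi(t+T)=\chi(t)$. Then $K(t+T)=YK(t)Y$, and hence $F_z(T)=YF_z(0)$. For large $\operatorname{Re}z$, it follows that $F_z(0)-\mu(0)$ equals

$$
d(z):=-[1-YU_z(T,0)]^{-1}\,Y\int_0^Tdy\,U_z(T,y)\dot\mu(y),\tag{20}
$$

with all operators restricted to $V$. Since $U_z$ is entire in $z$, the function $d$ is meromorphic.

*The pole.* Choose $\varphi=-a+kt$ and $\chi=0$ for $0\le t<\ell$. Choose $\varphi=a$ and $\chi=1$ for $\ell\le t<T$. Then $U_z(T,0)=e^{-zT}e^{-z\Pi(a)/(2n)}$ on $V$. The integral in (20) is $e^{-z}e^{-z\Pi(a)/(2n)}(b_1e_1+b_2e_2)$, where

$$
b_1=k\rho\,\frac{e^{a-z\ell}-e^{-a}}{z-k},\qquad b_2=k\rho\,\frac{e^{a}-e^{-a-z\ell}}{z+k}.
$$

Set $z=2\pi in+w$, where $w$ runs over a small circle around $w_*$ contained in $\operatorname{Re}w>1$. As $n\to\infty$, we have $e^{-z\Pi(a)/(2n)}\to e^{-i\pi\Pi(a)}=1-2\Pi(a)$. By (18), the $e_1$ component of $d$ satisfies

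$$
z\,d_1(z)\to-\frac{k\rho\,m\,e^{-w}\,(e^{a-w\ell}-e^{-a})}{1-me^{-wT}}\tag{21}
$$

uniformly on the circle. The denominator has a simple zero at $w_*$. The numerator does not vanish there, because $w_*<k$. We can therefore fix an arbitrarily large $n$ for which $\oint dz\,z\,d_1(z)\ne0$ and the inverse in (20) exists on the circle.

*Smoothing.* Convolve $\varphi$ and $\chi$ with a Gaussian. They become analytic and keep their bounds and symmetries. As the width tends to zero, $K$ and $\dot\mu$ converge in $L^1[0,T]$ to those of the piecewise protocol. By Gronwall's inequality, (20) converges uniformly on the circle. For a small enough width, the contour integral is still nonzero, so $d$ has a pole in $\operatorname{Re}z>1$.

Suppose that the Borel integral of this analytic protocol converges at $z=1$ for some $t$. A Laplace integral that converges at $z=1$ is holomorphic in $\operatorname{Re}z>1$ [19]. By Theorem 1, the right-hand side of (7) equals $U_z(t,0)[\mu(0)+d(z)]$ for large $\operatorname{Re}z$. Since $U_z(t,0)$ has an entire inverse, $d$ can have no pole in $\operatorname{Re}z>1$. This is a contradiction. ∎

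By Theorem 1, the same protocol becomes Borel summable when it is slowed down by any factor larger than $k/2$.

### D. Violation of detailed balance

In this subsection, we show that slow driving is not enough when (A2) fails.

**Theorem 4.** *There are two three-level Liouvillians satisfying (A1) for which $p^{(n)}(0)$ is the same for every $n$, while $F_z(0)$ is different for every $z>0$. The first is an RTA model, and the second can be arbitrarily close to it. For the second, the Borel sum exists for all $t\ge0$ and $z>0$, and it never equals $F_z(t)$.*

*Proof.* Let $\eta=e^{2\pi i/3}$. We represent a real normalized vector by $w\in\mathbb C$ through $p_j=\frac13+\operatorname{Re}(w\eta^j)$. Fix $0<\vartheta<\pi/6$, and let $\lambda$ be either $1$ or $e^{i\vartheta}$. Let $K_0$ have the positive rates

$$
(K_0)_{j\pm1,j}=\frac{\operatorname{Re}\lambda}{3}\pm\frac{\operatorname{Im}\lambda}{\sqrt3},
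$$

with indices modulo 3. It acts on the coordinate $w$ as multiplication by $-\lambda$.

Put $\psi(x)=\epsilon/(x+e^{i\vartheta/2})$. Let $\mu(t)$ be the vector represented by $\psi(\lambda t)$, and define

$$
K(t)=K_0\big(1-\mu(t)\mathbf 1^t\big).
$$

For real $t$, $|\psi(\lambda t)|\le\epsilon/\sin(\vartheta/2)$. For small $\epsilon>0$, $K(t)$ is therefore a Liouvillian with positive rates and steady state $\mu(t)$. The choice $\lambda=1$ gives the RTA model with $\gamma=1$. The two choices are arbitrarily close if we take first $\vartheta$ and then $\epsilon$ small.

In the coordinate $w$, the $n$-th coefficient of (3) is $(-1)^n\psi^{(n)}(\lambda t)$. At $t=0$, this does not depend on $\lambda$. The Borel function is $\psi(\lambda t-s)$. Equation (2) reads $\dot w=-z\lambda[w-\psi(\lambda t)]$. The Borel sum and the exact solution are thus represented by

$$
w_{\rm B}=z\int_0^\infty ds\,e^{-zs}\psi(\lambda t-s),\qquad w_{\rm ex}=z\int_0^{\lambda\infty}ds\,e^{-zs}\psi(\lambda t-s).
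$$

They agree for $\lambda=1$. For $\lambda=e^{i\vartheta}$ and $t\ge0$, the pole $s_0=\lambda t+e^{i\vartheta/2}$ lies strictly between the two rays. The residue theorem gives

$$
w_{\rm B}-w_{\rm ex}=-2\pi i\epsilon z\,e^{-zs_0}\ne0 .\tag{22}
$$

At $t=0$ the two models have the same $w_{\rm B}$, so their values of $w_{\rm ex}$ differ. ∎

The error (22) is a damped solution of the master equation, and it is smaller than every power of $1/z$. Theorem 4 shows that no summation method applied to the coefficients $p^{(n)}(t)$ at a given time can reproduce $F_z(t)$ for all Liouvillians.

## IV. Trade-off relation

In this section, we apply the expansion to (1) for a system that follows the dynamical steady state. This is protocol B of Ref. [7].

Let $K$ depend on $\alpha=h_{\rm i}+\omega t$, which runs from $h_{\rm i}$ to $h_{\rm f}$ during $0\le t\le\tau$. From now on, $p^{(n)}$, $B$ and $\theta$ refer to the protocol with $\alpha$ as the time variable. Under (A1)–(A3), the state at speed $\omega$ is

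$$
p(\alpha)=F_{1/\omega}(\alpha)=\int_0^\infty ds\,e^{-s}B(\alpha,\omega s)\tag{23}
$$

whenever $\omega\theta<1$. Under the hypotheses of Theorem 2, this holds for all $\omega>0$. The series therefore determines $\sigma$, $A$, $L$ and $r$ exactly.

For $\theta<\infty$, expand $B$ in (23) in the range $\omega s\le1$, and bound the rest of the integral by (11). This gives

$$
p=\mu+\omega p^{(1)}+\omega^2p^{(2)}+O(\omega^3)\tag{24}
$$

uniformly on $[h_{\rm i},h_{\rm f}]$. By (5), the expansion (24) also holds for the solution that starts from $P_3(h_{\rm i})$, because $U_z$ is a stochastic matrix for $z>0$. In that case no assumption on the past is needed.

We call a pair of distinct states with $K_{ij}>0$ an edge. We assume that the set of edges is fixed on $[h_{\rm i},h_{\rm f}]$ and that $\mu(h_{\rm f})\ne\mu(h_{\rm i})$. On each edge, put

$$
a_{ij}=K_{ij}p_j+K_{ji}p_i,\qquad x_{ij}=\frac{K_{ij}p_j-K_{ji}p_i}{a_{ij}}=\omega x^{(1)}_{ij}+\omega^2x^{(2)}_{ij}+O(\omega^3).
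$$

An overline denotes the average over edges and times with the normalized weight $a_{ij}\,dt/(A\tau)$.

**Theorem 5.** *Assume (A1), (A2) and (24) on $[h_{\rm i},h_{\rm f}]$. Then $r\to1$ as $\omega\to0$ if and only if there are signs $\varepsilon_i=\pm1$ and a constant $c>0$ such that every edge joins states of opposite signs and*

$$
\partial_\alpha\ln\mu_i=c\,\varepsilon_i\,|K_{ii}|\tag{25}
$$

*for all $i$ and $\alpha$. In this case*

$$
r=1+\Big[\frac{c^2}{12}+\frac{4}{c^2}\operatorname{Var}x^{(2)}\Big]\omega^2+O(\omega^3).\tag{26}
$$

*The variance is taken with the weight at $\omega=0$, and each edge is oriented so that $x^{(1)}>0$.*

*Proof.* The entropy production rate on an edge is $2a_{ij}x_{ij}\operatorname{artanh}x_{ij}$. With $L':=2A\tau\,\overline{|x|}$, we therefore have

$$
r=\Big(\frac{L'}{L}\Big)^2\ \frac{\overline{x\operatorname{artanh}x}}{\big(\,\overline{|x|}\,\big)^2}.\tag{27}
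$$

Put $\phi_i=p_i^{(1)}/\mu_i$. Detailed balance gives $x_{ij}^{(1)}=(\phi_j-\phi_i)/2$, and the equation $Kp^{(1)}=\partial_\alpha\mu$ becomes

$$
\partial_\alpha\mu_i=2\mu_i\sum_{j(\ne i)}K_{ji}x^{(1)}_{ij}.\tag{28}
$$

As $\omega\to0$,

$$
L\to\sum_i\Big|\int d\alpha\sum_{j(\ne i)}2\mu_iK_{ji}x^{(1)}_{ij}\Big|,\qquad L'\to\sum_i\int d\alpha\sum_{j(\ne i)}2\mu_iK_{ji}\big|x^{(1)}_{ij}\big| .
$$

Both factors in (27) thus have limits of at least one.

By the Schwarz inequality, the second limit is one exactly when $|x^{(1)}_{ij}|$ has a common value $c/2>0$ on all edges and for all $\alpha$. By continuity, each $x_{ij}^{(1)}$ is then constant. The first limit is then one exactly when, for each $i$, all $x^{(1)}_{ij}$ have a common sign $\varepsilon_i$. Since $x_{ij}=-x_{ji}$, neighboring states have opposite signs, and (28) becomes (25).

Conversely, suppose that the stated conditions hold. Then $\phi_i=-c\varepsilon_i/2$ solves (28), and by irreducibility the solution is unique up to an additive constant. Hence $x^{(1)}_{ij}=c\varepsilon_i/2$ and $r\to1$.

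In this case $x_{ij}$ has the sign $\varepsilon_i$ for small $\omega$, so $L'=L$ exactly. With the edges oriented so that $x>0$, (27) gives

$$
r=1+\frac{\operatorname{Var}x+\overline{x^4}/3}{\bar x^{\,2}}+O(\omega^4).
$$

Substituting $x=c\omega/2+\omega^2x^{(2)}+O(\omega^3)$, we obtain (26). ∎

A uniform thermodynamic force is the known equality condition for the tightened speed limits [14–16]. Condition (25) expresses it in terms of the Liouvillian. The term $c^2/12$ is the amount required by those bounds, and the variance term is the remaining excess.

For the two-level system of Ref. [7], $K_{10}=\gamma f$ and $K_{01}=\gamma(1-f)$ with $f=1/(e^{\beta\Delta\alpha}+1)$. Condition (25) holds with $c=\beta\Delta/\gamma$. From (3),

$$
p_1=f+c\omega f(1-f)\big[1+c\omega(1-2f)\big]+O(\omega^3),
$$

which gives $x_{01}^{(2)}=\frac{c^2}{2}\big(\frac12-f\big)$. The limiting weight is proportional to $f(1-f)\,d\alpha$, and hence to $|df|$. So $f$ is uniformly distributed between its initial and final values $f_{\rm i}$ and $f_{\rm f}$, and

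$$
r=1+\frac{1+(f_{\rm i}-f_{\rm f})^2}{12}\Big(\frac{\beta\Delta\omega}{\gamma}\Big)^2+O(\omega^3).\tag{29}
$$

This proves the quadratic behavior observed numerically in Ref. [7] and supplies its coefficient.

For $N\ge3$, the graph of the RTA model contains a triangle, so that model never gives $r\to1$. Other rates do, for any $N$. Take $E_i=\alpha E_i^{(0)}$ on an interval where no level equals the mean energy. There $\nu_i:=\partial_\alpha\ln\mu_i$ does not vanish. Set

$$
K_{ij}=\frac{2\mu_i|\nu_i\nu_j|}{c\sum_l\mu_l|\nu_l|}\quad\text{if }\nu_i\nu_j<0,
$$

and let all other transition rates be zero. These rates satisfy detailed balance. Since $\sum_i\mu_i\nu_i=0$, they give $|K_{jj}|=|\nu_j|/c$, which is (25).

## V. Summary

We proved that the pseudo-inverse series of an $N$-level master equation with detailed balance is Borel summable to the exact solution when $\theta<1$. This condition means that the largest relative decay rate of the equilibrium probabilities is on average below twice the gap. A three-level example shows that the factor two is optimal, even arbitrarily close to the RTA model. We have not decided the borderline case $\theta=1$. For linear energy modulation with heat-bath rates and no metastable state, the summation is exact at every speed. Without detailed balance, the series at a given time need not determine the solution. Finally, we characterized the Liouvillians that saturate the Shiraishi-Funo-Saito relation under slow driving and calculated the second-order correction.

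## Appendix A: Analytic continuation of the Borel function

Propagation of analyticity in hyperbolic systems is classical [20]. We give a direct proof for (8).

We use Rellich's theorem [21]: a Hermitian matrix that depends analytically on a real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis on the whole parameter interval, including at crossings. Apply it to $\mu_i^{-1/2}K_{ij}\mu_j^{1/2}$, whose zero eigenvalue is simple. We obtain an analytic invertible map $X(t):\mathbb C^{N-1}\to V$ with $X^{-1}\Lambda X=\operatorname{diag}(\lambda_k)$, where each $\lambda_k\ge g$ is analytic.

With $B=\mu(0)+Xw$, (8) becomes

$$
\partial_sw_k+\lambda_k^{-1}\partial_tw_k=\sum_lC_{kl}(t)w_l,\qquad w(t,0)=w^0(t),\tag{A.1}
$$

where $C_{kl}=-\lambda_k^{-1}(X^{-1}\dot X)_{kl}$ and $w^0=X^{-1}[\mu-\mu(0)]$. Integrating along the characteristics and iterating, we obtain the series

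$$
w_{k_0}(t,s)=\sum_{n=0}^\infty s^n\sum_{k_1,\dots,k_n}\int_{0<v_1<\dots<v_n<1}d^nv\ \prod_{j=1}^nC_{k_{j-1}k_j}\big(\xi(v_j)\big)\ w^0_{k_n}\big(\xi(1)\big).\tag{A.2}
$$

Here $v_0=0$ and $v_{n+1}=1$. The continuous path $\xi$ starts at $\xi(0)=t$ and obeys $d\xi/dv=-s/\lambda_{k_j}(\xi)$ for $v_j<v<v_{j+1}$.

Fix real $t_*$ and $s_*\ge0$, and denote the corresponding paths by $\xi_*$. Because $\lambda_k\ge g$, they all stay in

$$
J=\{y\le t_*:\Gamma(y,t_*)\le s_*\}.
$$

This interval is compact by (A3). On a small convex complex neighborhood of $J$, the functions $1/\lambda_k$, $(1/\lambda_k)'$, $C_{kl}$ and $w_k^0$ are holomorphic and bounded by a constant $R$. For complex $(t,s)$, Gronwall's inequality gives

$$
|\xi(v)-\xi_*(v)|\le\big(|t-t_*|+R|s-s_*|\big)e^{Rs_*}
$$

as long as $\xi$ stays in that neighborhood. This bound is independent of $n$, of the indices, and of the switching points $v_j$. Hence all paths stay in the neighborhood when $(t,s)$ is close enough to $(t_*,s_*)$.

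For such $(t,s)$, the $n$-th term of (A.2) is holomorphic and bounded by $R(NR|s|)^n/n!$. The series converges uniformly and is holomorphic near $(t_*,s_*)$. For real $t$ and $s\ge0$, its sum satisfies the integral form of (A.1), and hence (A.1) itself. This is the required analytic solution on $\mathbb R\times[0,\infty)$.

## Appendix B: Derivation of (16)

All operators in this appendix are restricted to $V$. Constants may depend on $\zeta$, but not on $z$ or $y$. Put $Z=2+|z|$.

The eigenvalues of $\Lambda_-=-K_-|_V$ are limits of positive numbers, and they are nonzero by (a). Let $g_->0$ be the smallest, and put $b=\zeta g_-/2$. For $v\ge0$ and $\operatorname{Re}z\ge\zeta$, the Jordan form gives

$$
|e^{-z\Lambda_-v}|\le C(1+|z|v)^Ne^{-\zeta g_-v}\le C'Z^Ne^{-bv}.
$$

Set $y_z=-\frac{N+1}{c}\ln Z$. For $y\le y_z$, Duhamel's formula and Gronwall's inequality yield

$$
|U_z(y_z,y)|\le C'Z^Ne^{-b(y_z-y)}\exp\Big[C'Z^{N+1}\int_{-\infty}^{y_z}dy'\,|\Lambda(y')-\Lambda_-|\Big].\tag{B.1}
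$$

By (a), the integral is $O(e^{cy_z})=O(Z^{-N-1})$, so the last factor is bounded.

For $y_z\le y\le0$ we use (10). By (b), $\kappa$ is bounded and $\min_i\mu_i(y)\ge C^{-1}e^{-C|y|}$. Converting (10) to the Euclidean norm gives $|U_z(0,y)|\le C''e^{C''|y|}$. In this range, both this bound and $e^{b|y|}$ are at most a constant times a fixed power of $Z$. Thus (16) holds for $y_z\le y\le0$.

For $y<y_z$, it follows from (B.1) and $U_z(0,y)=U_z(0,y_z)U_z(y_z,y)$, after increasing $m$.
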